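\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Real Symmetries of Pseudoconvex Manifolds}
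\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an action of a simple real Lie group with finite center by holomorphic transformations of a Stein, or more generally pseudoconvex, manifold is either proper or the restriction of a holomorphic action of the complexified group. For an arbitrary Lie group acting on such a manifold of dimension $n$, the ideal on which the action complexifies has codimension at most $n^2+2n$, and only the ball attains this bound. As a consequence, every bounded homogeneous domain is determined among pseudoconvex manifolds of its dimension by its automorphism group, up to complex conjugation of its irreducible factors.
\end{abstract}

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n\ge1$, and let a connected real Lie group $G_0$ with Lie algebra $\fg_0$ act on $X$ by holomorphic transformations. We call $X$ \emph{pseudoconvex} if it has a continuous plurisubharmonic exhaustion function. All Stein manifolds, and all holomorphically convex manifolds, are pseudoconvex.

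Two kinds of actions are well understood. If $X$ is Kobayashi-hyperbolic, then its automorphism group $\Aut(X)$ acts properly and has dimension at most $n^2+2n$, with equality only for the ball $\BB^n$. This goes back to H.~Cartan for bounded domains (see \cite{Ka}, \cite{Ko}). At the opposite extreme are the restrictions of holomorphic actions of complex groups. For reductive groups acting on Stein manifolds one then has categorical quotients and a slice theorem \cite{Sn}. The purpose of this paper is to show that on pseudoconvex manifolds all actions are governed by these two models.

Our starting point is the following theorem of Isaev \cite{Is}. Here and below, automorphism groups carry the compact-open topology.

\begin{theorem}[Isaev]\label{ball}
For $n\ge2$, a connected $n$-dimensional complex manifold whose automorphism group is isomorphic to $\Aut(\BB^n)$ as a topological group is equivalent to $\BB^n$ or to $\PP^n\setminus\overline{\BB^n}$.
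\end{theorem}

Huckleberry and Isaev \cite{HI} derived this from a classification of the actions of classical simple groups in the smallest dimension in which such actions exist. In particular, among Stein manifolds of a given dimension the ball is recognized by its group. The same is known for the polydisc \cite{KS1} and for the symmetric domains of type IV (\cite{GIL}, see also \cite{Ia}). For a general bounded symmetric domain it was proved in \cite{KS2} under the assumption that all isotropy subgroups of $\Aut(X)$ are compact. The difficulty is that $X$ is not known to be hyperbolic, so nothing obvious makes the action proper. Moreover, the dimension of a symmetric domain is usually far above the range of \cite{HI}, and, as explained there, beyond that range there are too many actions to list.

We therefore look for structural results with no restriction on the dimension. Let $\xi_X$ be the vector field on $X$ induced by $\xi\in\fg_0$, let $J$ be the complex structure of $X$, and put
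\[
\fc:=\{\xi\in\fg_0:\ J\xi_X\text{ is complete}\}.
\]
Thus $\fc$ consists of the elements whose flows extend to holomorphic actions of $\CC$. It is an ideal, and the action extends to the universal complexification $G_0^{\CC}$ exactly when $\fc=\fg_0$ (see Lemma \ref{shift} and Section \ref{secsimple}).

Some examples show what can be expected. For $n\ge2$ the group $PSU_{n,1}$ acts on $\PP^n\setminus\overline{\BB^n}$ with $\fc=0$ and with non-compact isotropy subgroups, so a convexity assumption is needed. On $\BB^1\times\CC$ the flow $(z,w)\mapsto(e^{it}z,e^tw)$ is not proper and does not extend to complex time, so an alternative between properness and complexification can hold only for special groups. On the same manifold the maps $(z,w)\mapsto(z,w+p(z))$, with $p$ a polynomial of bounded degree, show that $\dim\fc$ is not bounded in terms of $n$. Finally, every connected Lie group is the automorphism group of a Stein manifold \cite{Wi}, and in the construction given there the action is free. Hence any extension of Theorem \ref{ball} must restrict the dimension of $X$.

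Our main tool, introduced in Section \ref{secflows}, is the reciprocal $N(x,\xi)$ of the radius of the largest disc of complex times on which the integral curve of $\xi_X$ through $x$ exists. On a pseudoconvex manifold $\log N$ is plurisubharmonic. In Section \ref{secsl2} we prove the sharp inequality
\[
N(x,E)\,N(x,F)\ge1\qquad(x\in X)
\]
for every $\mathfrak{sl}_2(\RR)$-triple $(E,H,F)$ not contained in $\fc$. If a simple group acts non-properly, then some root vector $F$ is contracted along a sequence of group elements that return to a compact set, and this violates the inequality. We obtain in Section \ref{secsimple} our main result.

\begin{theorem}\label{mainsimple}
Let $G_0$ be a connected simple real Lie group with finite center acting by holomorphic transformations on a connected pseudoconvex manifold $X$. Then the action is proper, or it extends to a holomorphic action of $G_0^{\CC}$ on $X$.
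\end{theorem}

Thus a single non-compact isotropy subgroup, or a single non-closed orbit, forces the complex group to act on all of $X$. The two alternatives can hold together, as they do for a real form acting on a complex group by left translations. Theorem \ref{semisimple} treats all semisimple groups, and Corollary \ref{envelope} treats non-pseudoconvex domains in Stein manifolds.

In Sections \ref{secprep} and \ref{secgeneral} we pass to arbitrary groups. It turns out that modulo $\fc$ they obey the same bound as the symmetries of a hyperbolic manifold.

\begin{theorem}\label{maingeneral}
Let $G_0$ be a connected real Lie group acting by holomorphic transformations on a connected pseudoconvex manifold $X$ of dimension $n$. Then:

{\rm(i)} for every $x$ outside a pluripolar subset of $X$, the isotropy subgroup of $x$ has relatively compact image in $GL(\fg_0/\fc)$ under the adjoint representation;

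{\rm(ii)} $\dim\fg_0/\fc\le n^2+2n$, and if equality holds, then $X$ is biholomorphic to $\BB^n$.
\end{theorem}

In particular, if a Stein manifold admits no non-trivial holomorphic $\CC$-action, then every Lie group acting on it effectively has dimension at most $n^2+2n$. In Section \ref{secdomains} we use these methods to extend the Stein case of Theorem \ref{ball} to all bounded homogeneous domains. We write $\Aut(X)^\circ$ for the identity component of $\Aut(X)$.

\begin{theorem}\label{maindomains}
Let $D$ be a bounded homogeneous domain with irreducible factors $D_1,\dots,D_k$, and let $X$ be a connected pseudoconvex manifold with $\dim X\le\dim D$. Then $\Aut(X)^\circ$ and $\Aut(D)^\circ$ are isomorphic as topological groups if and only if $X$ is biholomorphic to $D_1'\times\dots\times D_k'$, where each $D_j'$ is $D_j$ or its complex conjugate. If $D$ is symmetric, this means that $X$ is biholomorphic to $D$.
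\end{theorem}

We close with the sources of the ideas used below. The plurisubharmonicity of the widths of complex flows on Stein manifolds is due to Forstneri\v c \cite{Fo}. He deduced that real flows complexify when there are no non-constant bounded plurisubharmonic functions. The convexity of invariant plurisubharmonic functions in imaginary directions is a basic tool in Loeb's paper \cite{Lo}. Our contraction arguments are modelled on the Mautner phenomenon and the Howe--Moore theorem \cite{Mo}, \cite{HM}, and on Kowalsky's study of non-proper actions on Lorentz manifolds \cite{Kow}. Properness was used by Kr\"otz \cite{Kr} to determine the domains of holomorphy of unitary representations. In our setting no invariant Hilbert space or metric is given, and the inequality above takes its place.

\section{Flows in Complex Time}\label{secflows}

From now on $X$ is connected and pseudoconvex, unless stated otherwise. We regard the constant $-\infty$ as plurisubharmonic. Let $\fg:=\fg_0\oplus i\fg_0$, fix a norm on $\fg$, and let $G$ be the simply-connected complex Lie group with Lie algebra $\fg$. For $\xi,\xi'\in\fg_0$ we set
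\[
\xi_X(x):=\frac{d}{dt}\Big|_{t=0}\exp(t\xi)x,\qquad(\xi+i\xi')_X:=\xi_X+J\xi'_X.
\]
Let $\Omega\subset X\times\fg$ be the set of pairs $(x,\eta)$ such that the integral curve of $\eta_X$ starting at $x$ exists on $[0,1]$, and denote its endpoint by $e^\eta x$. The set $\Omega$ is open and has star-shaped fibers over $X$, and the map $(x,\eta)\mapsto e^\eta x$ is holomorphic on it. Also, $\Omega$ is invariant under $(x,\eta)\mapsto(gx,\Ad(g)\eta)$ for $g\in G_0$.

Following Palais \cite{Pa}, we consider the holomorphic foliation of $G\times X$ whose tangent space at $(g,x)$ is $\{(\eta g,\eta_X(x)):\eta\in\fg\}$. Each leaf projects to $G$ locally biholomorphically. Hence a path in $G$ has at most one lift to a leaf with a given initial point. The path $\exp(t\eta)g$, $0\le t\le1$, has a lift starting at $(g,x)$ if and only if $(x,\eta)\in\Omega$, and the lift is then $(\exp(t\eta)g,e^{t\eta}x)$. As for any foliation, a smooth map into $G\times X$ with values in one leaf is smooth as a map into that leaf.

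\begin{lemma}\label{shift}
{\rm(i)} The set $\fc$ is an ideal in $\fg_0$, and the simply-connected group $G_1$ with Lie algebra $\fg_1:=\fg_0+i\fc$ acts on $X$. Its diagonal action on $G\times X$ preserves every leaf.

{\rm(ii)} If $\eta'-\eta\in\fg_1$ and $[\eta,\eta']\in\fc^{\CC}$, then $(x,\eta)\in\Omega$ if and only if $(x,\eta')\in\Omega$.
\end{lemma}

\begin{proof}
The set $\fc$ is $\Ad(G_0)$-invariant, so its span $\fc'$ is an ideal. The real Lie algebra $\fg_0+i\fc'$ is spanned by elements that induce complete vector fields. By a theorem of Palais \cite[Chapter IV]{Pa}, a finite-dimensional Lie algebra of vector fields generated by complete ones integrates to a global action. Hence $\fc'=\fc$ and $G_1$ acts. The generators of the diagonal action are tangent to the leaves. This proves (i).

For (ii), the path $\exp(t\eta')\exp(-t\eta)$ has right logarithmic derivative $\eta'-e^{t\ad\eta'}\eta$, which lies in $\fg_1$. So it is the image of a path $k(t)$ in $G_1$ starting at $e$. Applying $k(t)$ to a lift of $\exp(t\eta)$ gives a lift of $\exp(t\eta')$. The roles of $\eta$ and $\eta'$ are symmetric.
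\end{proof}

Pseudoconvexity enters only through the next lemma.

\begin{lemma}\label{disc}
Let $\lambda\mapsto(x_\lambda,\eta_\lambda)\in X\times\fg$ be holomorphic near the closed unit disc. If $(x_\lambda,\eta_\lambda)\in\Omega$ for $|\lambda|=1$, then the same holds for $|\lambda|\le1$.
\end{lemma}

\begin{proof}
Choose a sublevel set $C$ of the exhaustion function that contains all points $e^{t\eta_\lambda}x_\lambda$ with $|\lambda|=1$ and $0\le t\le1$. Since $C$ is compact, there is $\varepsilon>0$ such that $(y,\varepsilon\eta_\lambda)\in\Omega$ for all $y\in C$ and $|\lambda|\le1$. Suppose that for some $t\in[0,1]$ we have $(x_\lambda,t\eta_\lambda)\in\Omega$ for all $|\lambda|\le1$. By the maximum principle the disc $\lambda\mapsto e^{t\eta_\lambda}x_\lambda$ lies in $C$, so the same statement holds for $t+\varepsilon$. Starting from $t=0$, we reach $t\ge1$ in finitely many steps.
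\end{proof}

For $\xi\in\fg_0$ and $\eta\in\fg$ define
\begin{align*}
\beta(x,\xi)&:=\sup\{t>0:(x,it\xi)\in\Omega\}\in(0,\infty],\\
N(x,\eta)&:=\inf\{1/r:(x,z\eta)\in\Omega\text{ for all }|z|\le r\}\in[0,\infty).
\end{align*}
As $\Omega$ is open, $-\beta$ and $N$ are upper semicontinuous. We have $N(x,z\eta)=|z|N(x,\eta)$, and for every compact set $C\subset X$ there is a constant $M$ such that
\begin{equation}\label{upper}
N(x,\eta)\le M|\eta|\qquad(x\in C,\ \eta\in\fg).
\end{equation}
The invariance of $\Omega$ gives
\begin{equation}\label{invariance}
N(gx,\Ad(g)\eta)=N(x,\eta)\qquad(g\in G_0).
\end{equation}
By Lemma \ref{shift}, for $\xi\in\fg_0$ we have $(x,z\xi)\in\Omega$ if and only if $-\beta(x,-\xi)<\im z<\beta(x,\xi)$. Hence
\begin{equation}\label{Nbeta}
N(x,\xi)=1/\min\{\beta(x,\xi),\beta(x,-\xi)\}.
\end{equation}
The same lemma shows that $N(x,\eta)$ depends only on the class of $\eta$ modulo $\fc^{\CC}$. We put $\fd:=\fg_0/\fc$ and also regard $N(x,\cdot)$ as a function on $\fd$.

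\begin{proposition}[cf.\ \cite{Fo}]\label{psh}
The function $\log N$ is plurisubharmonic on $X\times\fg$, and $-\beta(\cdot,\xi)$ is plurisubharmonic on $X$ for every $\xi\in\fg_0$. In particular, if $\xi\in\fg_0\setminus\fc$, then the zero set of $N(\cdot,\xi)$ is pluripolar.
\end{proposition}

\begin{proof}
Let $(x_\lambda,\eta_\lambda)$ be a holomorphic disc and $p$ a polynomial with $\log N(x_\lambda,\eta_\lambda)<\re p(\lambda)$ for $|\lambda|=1$. For every $|z|\le1$, Lemma \ref{disc} applies to $(x_\lambda,ze^{-p(\lambda)}\eta_\lambda)$. Hence $\log N(x_0,\eta_0)\le\re p(0)$.

Similarly, if $0<\re p(\lambda)<\beta(x_\lambda,\xi)$ for $|\lambda|=1$, then the lemma applies to $(x_\lambda,ip(\lambda)\xi)$ and gives $\re p(0)<\beta(x_0,\xi)$. These inequalities yield the required mean value properties. Finally, $N(\cdot,\xi)$ vanishes identically if and only if $\xi\in\fc$.
\end{proof}

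For commuting vector fields the exceptional set can be chosen independently of $\xi$.

\begin{lemma}\label{abelian}
For every Abelian subalgebra $\fv\subset\fd$ there is a pluripolar set $Z\subset X$ such that $N(x,\xi)>0$ for all $x\notin Z$ and $\xi\in\fv\setminus\{0\}$.
\end{lemma}

\begin{proof}
Lift $\fv$ to a linear subspace of $\fg_0$, denoted by the same letter. By Lemma \ref{shift}, the fiber of $\Omega':=\Omega\cap(X\times\fv^{\CC})$ over $x$ is a tube $\fv+iB_x$, where $B_x$ is a star-shaped neighborhood of $0$ in $\fv$. By Lemma \ref{disc}, the part of $\Omega'$ over any coordinate ball is pseudoconvex. In particular, each $B_x$ is convex.

Kiselman's minimum principle \cite{Ki} says that if a pseudoconvex domain has connected tubes as fibers, then the fiberwise infimum of a plurisubharmonic function invariant under the real translations is plurisubharmonic. For $\lambda\in\fv^*$ put $h_\lambda(x):=\sup_{B_x}\lambda$. Applying the principle to $-\lambda(\im\eta)$, we see that $-h_\lambda$ is plurisubharmonic on $X$. Let $\Lambda:=\{\lambda:h_\lambda\not\equiv\infty\}$.

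We claim that $\Lambda$ spans $\fv^*$. Let $\xi\in\fv$ be annihilated by $\Lambda$. If $t\xi\notin B_x$ for some $t\in\RR$ and $x\in X$, then by convexity there is $\lambda$ with $0<h_\lambda(x)\le\lambda(t\xi)$. This is impossible, since such a $\lambda$ lies in $\Lambda$. Hence $\RR\xi\subset B_x$ for all $x$. So $\xi\in\fc$, that is, $\xi=0$.

Choose a basis $\lambda_1,\dots,\lambda_m$ of $\fv^*$ in $\Lambda$, and let $Z$ be the union of the pluripolar sets $\{h_{\lambda_j}=\infty\}$. For $x\notin Z$ the set $B_x$ contains no line through the origin, and the lemma follows from \eqref{Nbeta}.
\end{proof}

\section{An Inequality for $\mathfrak{sl}_2(\RR)$-Triples}\label{secsl2}

By a \emph{triple} we mean non-zero elements $E,H,F$ of a real Lie algebra with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. The model is
\begin{equation}\label{matrices}
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
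\end{equation}

\begin{example}\label{halfplane}
Let $SL_2(\RR)$ act on the upper half-plane. The flow of $E$ translates $z$, and the flow of $F$ translates $-1/z$. Hence $N(z,E)=1/\im z$ and $N(z,F)=|z|^2/\im z$. Their product is at least $1$, with equality on the imaginary axis.
\end{example}

No pseudoconvex manifold allows a smaller product, unless the flows are entire.

\begin{proposition}\label{inequality}
If a triple $(E,H,F)$ in $\fg_0$ is not contained in $\fc$, then $N(x,E)N(x,F)\ge1$ for all $x\in X$.
\end{proposition}

We may assume that $G_0$ is the universal cover of $SL_2(\RR)$, that $G=SL_2(\CC)$, and that the triple is \eqref{matrices}. Put $W:=E-F$ and $P:=E+F$. The main step is the following lemma.

\begin{lemma}\label{elliptic}
If $\beta(x,E)>1$ and $\beta(x,-F)>1$, then $\beta(x,W)=\infty$.
\end{lemma}

\begin{proof}
For $\sigma\ge0$ and $-1\le w\le1$ set
\[
s=s(\sigma):=\tanh2\sigma,\qquad\theta=\theta(\sigma):=\tfrac12\arcsin s,\qquad c(\sigma,w):=\exp(iw\theta P)\exp(i\sigma W).
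\]
Let $\Sigma$ be the leaf through $(e,x)$. We will lift the whole map $c$ to $\Sigma$. Since $c(\sigma,0)=\exp(i\sigma W)$, this will prove the lemma.

{\bf Step 1.} We first lift the two edges $w=\pm1$. For $g\in G$ let $q(g):=\bar g^{-1}g$. Then $q(g)=q(g')$ if and only if $g\in SL_2(\RR)g'$. We have $P^2=I$, $W^2=-I$ and $PW=-WP$. Since $\sin2\theta=s$ and $\cos2\theta=1/\cosh2\sigma$, it follows that
\begin{align*}
q(c(\sigma,\pm1))&=\exp(i\sigma W)\,(\cos2\theta\,I\pm i\sin2\theta\,P)\,\exp(i\sigma W)\\
&=\cos2\theta\,(\cosh2\sigma\,I+i\sinh2\sigma\,W)\pm i\sin2\theta\,P\\
&=I+is(W\pm P).
\end{align*}
With $E_+:=E$ and $E_-:=-F$, the last matrix is $I+2isE_\pm=q(\exp(isE_\pm))$. Hence
\[
c(\sigma,\pm1)=h_\pm(\sigma)\exp(isE_\pm),
\]
where $h_\pm$ are smooth paths in $SL_2(\RR)$ starting at $e$. We lift them to $G_0$. By assumption the compact set
\[
L:=\{(\exp(itE_\pm),e^{itE_\pm}x):0\le t\le1\}\subset\Sigma
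\]
is defined. As $s<1$ and $G_0$ preserves $\Sigma$, both edges have lifts starting at $(e,x)$, and these lifts lie in $G_0L$.

{\bf Step 2.} On $G\times X$ consider the function
\[
u(g,y):=\sup_{|\eta|\le1}\log N(y,\Ad(g)\eta).
\]
It is upper semicontinuous, hence plurisubharmonic by Proposition \ref{psh}. It is $G_0$-invariant by \eqref{invariance}. So there is a constant $A$ such that $u\le A$ on $G_0L$.

Suppose that $c$ has a continuous lift $\tilde c$ to $\Sigma$ on $[0,\tau]\times[-1,1]$ with $\tilde c(0,w)=(e,x)$. We claim that
\begin{equation}\label{bound}
u(\tilde c(\tau,w))\le A\qquad(-1\le w\le1).
\end{equation}
For $w=\pm1$ this follows from Step 1 and the uniqueness of lifts. It is also clear if $\tau=0$. For $\tau>0$ consider the map
\[
a+iw\theta(\tau)\longmapsto\exp(aP)\,\tilde c(\tau,w),\qquad a\in\RR,
\]
of the closed strip $|\im z|\le\theta(\tau)$ into $\Sigma$. It is a continuous lift of $z\mapsto\exp(zP)\exp(i\tau W)$, and so it is holomorphic in the interior. The pull-back of $u$ is upper semicontinuous on the closed strip, subharmonic inside, and independent of $\re z$. It is therefore a convex function of $\im z$ inside the strip (or is $-\infty$ there), and \eqref{bound} follows.

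{\bf Step 3.} Put $r:=e^{-A}/2$. By \eqref{bound}, if $(g,y)=\tilde c(\tau,w)$ and $|\eta|\le r$, then $N(y,\Ad(g)\eta)<1$. So the point
\begin{equation}\label{section}
(g\exp\eta,\ e^{\Ad(g)\eta}y)\in\Sigma
\end{equation}
is defined. Fix $\tau_1>0$. By uniform continuity there is $\varepsilon>0$ such that for all $\tau\le\tau_1$ and $\tau\le\sigma\le\tau+\varepsilon$ we can write
\[
c(\sigma,w)=c(\tau,w)\exp\eta(\sigma,w),
\]
where $\eta$ is smooth, $|\eta|\le r$ and $\eta(\tau,w)=0$. Formula \eqref{section} then extends $\tilde c$ to $[0,\tau+\varepsilon]\times[-1,1]$. Starting from $\tau=0$, we pass $\tau_1$ in finitely many steps. Since $\tau_1$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
Suppose that $N(x,E)N(x,F)<1$. By \eqref{invariance}, replacing $x$ by $\exp(tH)x$ multiplies the two factors by $e^{-2t}$ and $e^{2t}$. So we may assume that both are less than $1$. By semicontinuity this remains true on an open set $U$.

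We apply Lemma \ref{elliptic} to the triples $(E,H,F)$ and $(-E,H,-F)$, and obtain $\beta(\cdot,\pm W)=\infty$ on $U$. By Proposition \ref{psh} it follows that $W\in\fc$. Since $\fc$ is an ideal, it contains the whole triple. This is a contradiction.
\end{proof}

\begin{remark}
In the oscillator representation, $E$ and $F$ act by multiples of $t^2$ and $d^2/dt^2$. Analyticity for these two operators in strips amounts to Gaussian decay of a function and of its Fourier transform. In this sense Proposition \ref{inequality} is a geometric analogue of Hardy's uncertainty principle \cite{Ha}.
\end{remark}

\section{Proof of Theorem \ref{mainsimple}}\label{secsimple}

We prove a more detailed statement, which needs no assumption on the center.

\begin{theorem}\label{semisimple}
Let $G_0$ be a connected semisimple Lie group acting by holomorphic transformations on a connected pseudoconvex manifold $X$. Then for every compact set $C\subset X$, the set $\{g\in G_0:gC\cap C\ne\emptyset\}$ has relatively compact image in $GL(\fg_0/\fc)$.
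\end{theorem}

\begin{proof}
Identify $\fd$ with the ideal complementary to $\fc$. Take a Cartan decomposition of $\fd$. Let $K$ be the corresponding maximal compact subgroup of the adjoint group of $\fd$, and let $\mathfrak a$ be a Cartan subspace. We may assume that the norm on $\fd$ is $K$-invariant. For every restricted root $\alpha$ fix a triple $(E_\alpha,H_\alpha,F_\alpha)$ with $E_\alpha$ and $F_\alpha$ in the root spaces of $\alpha$ and $-\alpha$ (see \cite[Chapter VI]{Kn}).

Let $x\in C$ and $gx\in C$, and write $\Ad(g)|_{\fd}=k_1e^{\ad Y}k_2$ with $k_1,k_2\in K$ and $Y\in\mathfrak a$. We apply Proposition \ref{inequality} to the image of the chosen triple under $k_2^{-1}$. Together with \eqref{invariance} and \eqref{upper} this gives
\begin{align*}
1&\le N(x,k_2^{-1}E_\alpha)\,N(x,k_2^{-1}F_\alpha)\\
&=N(x,k_2^{-1}E_\alpha)\,N(gx,e^{-\alpha(Y)}k_1F_\alpha)\le M^2|E_\alpha||F_\alpha|\,e^{-\alpha(Y)}.
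\end{align*}
Thus $\alpha(Y)$ is bounded above, independently of $g$, for every root $\alpha$. The roots span $\mathfrak a^*$ and occur in pairs $\pm\alpha$, so $Y$ stays in a compact set.
\end{proof}

Now let $G_0$ be simple with finite center. Then $\fc=0$ or $\fc=\fg_0$. In the first case the action is proper by Theorem \ref{semisimple}, because $\Ad$ is a finite covering onto a closed subgroup of $GL(\fg_0)$.

In the second case $G=G_1$ acts on $X$ by Lemma \ref{shift}. This action is holomorphic, since it is given near $e$ by $(x,\eta)\mapsto e^\eta x$. The image in $G$ of the fundamental group of $G_0$ acts trivially, so the action descends to $G_0^{\CC}$. The proof of Theorem \ref{mainsimple} is complete.

\medskip
The theorem also shows that non-proper actions on arbitrary domains in Stein manifolds are globalizable.

\begin{corollary}\label{envelope}
Let a connected simple Lie group $G_0$ with finite center act non-properly by holomorphic transformations on a domain $Y$ in a Stein manifold. Then the action extends to a holomorphic action of $G_0^{\CC}$ on the envelope of holomorphy of $Y$.
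\end{corollary}

\begin{proof}
By \cite{Ro}, the envelope $X$ is a Stein manifold containing $Y$, and every automorphism of $Y$ extends to $X$. The restriction map $\mathcal O(X)\to\mathcal O(Y)$ is a topological isomorphism. Hence $g\mapsto f\circ g$ is a continuous map $G_0\to\mathcal O(X)$ for every $f\in\mathcal O(X)$. Taking for $f$ the components of an embedding of $X$, we see that the extended action is continuous. It is not proper, so Theorem \ref{mainsimple} applies.
\end{proof}

\section{Preparation for the Proof of Theorem \ref{maingeneral}}\label{secprep}

In this section $G_0$ is any connected Lie group. The function $N$ is in general only upper semicontinuous. The presence of the real group nevertheless allows us to pass to limits in the second variable.

\begin{lemma}\label{closed}
Fix $x\in X$. If $\eta_k\to\eta$ in $\fg$ and $N(x,\eta_k)\to0$, then $N(x,\eta)=0$.
\end{lemma}

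\begin{proof}
Use coordinates on $\fg$ given by a basis of $\fg_0$. Let $B$ be a small polydisc centered at $0$ with $\{x\}\times\overline B\subset\Omega$. The functions
\[
u_k(\zeta):=\log N\bigl(e^\zeta x,\Ad(\exp\zeta)\eta_k\bigr)
\]
are plurisubharmonic on $B$ and uniformly bounded above. On $B\cap\fg_0$ they are equal to $\log N(x,\eta_k)$, by \eqref{invariance}. Applying the two-constants theorem in each variable in turn, we see that $u_k\to-\infty$ uniformly on $\frac12B$.

Fix $R>0$. For large $k$ the map
\[
\Phi_k(z,\zeta):=\bigl(\exp(\zeta)\exp(z\eta_k),\ e^{z\Ad(\exp\zeta)\eta_k}e^\zeta x\bigr)
\]
is therefore defined for $|z|\le R$ and $\zeta\in\frac12B$. Its values lie in the leaf through $(e,x)$. For large $k$ we can also write $\exp(z\eta)\exp(-z\eta_k)=\exp\zeta_k(z)$ on $|z|\le R$, where $\zeta_k$ is holomorphic with values in $\frac12B$ and $\zeta_k(0)=0$. Then $z\mapsto\Phi_k(z,\zeta_k(z))$ is a lift of $z\mapsto\exp(z\eta)$ through $(e,x)$. Hence $N(x,\eta)\le1/R$.
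\end{proof}

For $x\in X$ put
\[
I_x:=\{g\in G_0:\ N(gx,\xi)=N(x,\xi)\text{ for all }\xi\in\fg_0\}.
\]
By \eqref{invariance}, $I_x$ is the stabilizer of the function $N(x,\cdot)$ on $\fg_0$ under the adjoint action. In particular it is a subgroup, and it contains the isotropy subgroup of $x$.

\begin{lemma}\label{liouville}
If $\xi\in\fg_0$ and $N(x,\xi)=0$, then $\exp(\RR\xi)\subset I_x$.
\end{lemma}

\begin{proof}
For each $\zeta\in\fg_0$, the function $z\mapsto-\beta(e^{z\xi}x,\zeta)$ is negative and subharmonic on $\CC$, and so it is constant. Now use \eqref{Nbeta}.
\end{proof}

The next proposition is the main result of this section. We call $\xi\in\fd$ \emph{nilpotent} if $\ad\xi$ is nilpotent on $\fd$.

\begin{proposition}\label{generic}
There is a pluripolar set $Z\subset X$ such that for every $x\notin Z$ the following holds:

{\rm(i)} $N(x,\xi)>0$ for every non-zero nilpotent $\xi\in\fd$;

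{\rm(ii)} $N(x,\cdot)$ does not vanish identically on any non-zero ideal of $\fd$;

{\rm(iii)} the image of $I_x$ in $GL(\fd)$ is relatively compact.
\end{proposition}

\begin{proof}
Let $\fn$ be the nilradical of $\fd$ and $\fv$ the center of $\fn$. The algebra $\fd$ has finitely many simple ideals, and we choose a non-zero element $\xi_j$ in each. Let $Z$ be the union of the zero sets of the functions $N(\cdot,\xi_j)$ and of the set given by Lemma \ref{abelian} for $\fv$. Fix $x\notin Z$, and call $\xi\in\fd$ \emph{null} if $N(x,\xi)=0$. We first observe:

\smallskip
$(*)$ \emph{Let $\xi$ be null and nilpotent, and let $[\xi,\eta]\ne0$. If $k\ge1$ is the largest integer with $\eta':=(\ad\xi)^k\eta\ne0$, then $\eta'$ is null.}

\smallskip
Indeed, as $t\to+\infty$ the vectors $k!\,t^{-k}e^{t\ad\xi}\eta$ tend to $\eta'$. By Lemma \ref{liouville}, the value of $N(x,\cdot)$ on them is $k!\,t^{-k}N(x,\eta)$, which tends to $0$. So Lemma \ref{closed} applies, after we choose a linear section of $\fg_0\to\fd$.

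To prove (i), suppose that $\xi\ne0$ is null and nilpotent. We consider two cases.

{\bf Case 1.} Let $\xi\in\fn$, and let $\fv=\fn_1\subset\fn_2\subset\cdots$ be the upper central series of $\fn$. Among all non-zero null elements of $\fn$, choose $\xi\in\fn_j$ with $j$ minimal. By the choice of $Z$ we have $\xi\notin\fv$, so $[\xi,\eta]\ne0$ for some $\eta\in\fn$. Then $(*)$ produces a non-zero null element of $\fn_{j-1}$, a contradiction. Thus $\fn$ contains no non-zero null element.

{\bf Case 2.} Let $\xi\notin\fn$. By $(*)$ and Case 1, $\xi$ lies in the centralizer $\mathfrak z$ of $\fn$, which is an ideal of $\fd$. An element $y$ of the radical of $\mathfrak z$ belongs to the radical of $\fd$, so $[y,\fd]\subset\fn$ and $(\ad y)^2=0$. Hence $y\in\fn\cap\mathfrak z=\fv$. It follows that $\mathfrak z=\fv\oplus\mathfrak l$, where $\mathfrak l$ is semisimple and commutes with $\fv$.

Write $\xi=v+E$ accordingly. Then $E$ is a non-zero nilpotent element of $\mathfrak l$. By the Jacobson--Morozov theorem it belongs to a triple $(E,H,F)$ in $\mathfrak l$. Since $[\xi,H]=-2E$ and $[\xi,E]=0$, the element $E$ is null by $(*)$. By Levi's theorem the triple lifts to a triple in $\fg_0$, which is not contained in $\fc$. This contradicts Proposition \ref{inequality}, and (i) is proved.

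A minimal ideal of $\fd$ is either Abelian, and then lies in $\fn$, or simple. So (ii) follows from (i) and the choice of $Z$.

Finally, suppose that the image of $I_x$ is unbounded. Then there are $g_k\in I_x$ and $\eta_k\to0$ in $\fd$ such that $\Ad(g_k)\eta_k$ converges to some $\xi\ne0$. The operators $\ad(\Ad(g_k)\eta_k)$ and $\ad\eta_k$ have the same eigenvalues, so $\xi$ is nilpotent. Moreover, $N(x,\Ad(g_k)\eta_k)=N(x,\eta_k)\to0$, so $\xi$ is null by Lemma \ref{closed}. This contradicts (i). A bounded subgroup of $GL(\fd)$ is relatively compact, and (iii) follows.
\end{proof}

We also need to remove exceptional sets. Recall that a closed pluripolar set does not disconnect $X$, and that bounded holomorphic functions extend across it.

\begin{lemma}\label{remove}
Let $A\subset X$ be closed and pluripolar. If $X\setminus A$ is biholomorphic to a convex domain $D\subset\CC^n$ that contains no complex affine line, then $A$ is empty.
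\end{lemma}

\begin{proof}
Let $\psi:X\setminus A\to D$ be a biholomorphism, and let $\ell$ be a complex affine function with $\re\ell>0$ on $D$. Then $\ell\circ\psi$ extends holomorphically to $X$. By the maximum principle the extension has positive real part. The linear parts of such functions $\ell$ span $(\CC^n)^*$, and $D$ is the intersection of the half-spaces $\re\ell>0$. So $\psi$ extends to a holomorphic map $\hat\psi:X\to D$. The map $\psi^{-1}\circ\hat\psi:X\to X\setminus A$ is the identity on a dense set, hence everywhere.
\end{proof}

\section{Proof of Theorem \ref{maingeneral}}\label{secgeneral}

Statement (i) is contained in Proposition \ref{generic}(iii). To prove (ii), fix $x\notin Z$ and put
\[
\fp:=\{\eta\in\fg:\eta_X(x)=0\}+\fc^{\CC},\qquad\fh:=(\fp\cap\fg_0)/\fc\subset\fd.
\]
Then $\fp$ is a complex subalgebra of $\fg$ of codimension $m\le n$, and $N(x,\cdot)$ vanishes on $\fp$. The space $\fd/\fh$ embeds in $\fg/\fp$, so $\dim\fd/\fh\le2m$.

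By Lemma \ref{liouville} and Proposition \ref{generic}(iii), there is an inner product on $\fd$ for which $\ad\fh$ consists of skew-symmetric operators. Therefore $\fh$ acts by skew-Hermitian operators on $\fd^{\CC}$ and on its quotient $\fg/\fp$. We obtain a homomorphism $\fh\to\mathfrak u_m$.

Its kernel $\mathfrak k$ is an ideal of $\fh$ with $[\mathfrak k,\fd]\subset\fh$. Since $\fh^\perp$ is $\fh$-invariant, we have $[\mathfrak k,\fh^\perp]=0$. Thus $\mathfrak k$ is an ideal of $\fd$ on which $N(x,\cdot)$ vanishes, and $\mathfrak k=0$ by Proposition \ref{generic}(ii). Consequently,
\[
\dim\fd=\dim\fh+\dim\fd/\fh\le m^2+2m\le n^2+2n.
\]

Suppose now that $\dim\fd=n^2+2n$. Then for every $x\notin Z$ we have $m=n$ and $\dim\fd/\fh=2n$. The first equality shows that the vector fields from $\fc$ vanish at $x$, and hence vanish identically. Dividing by the kernel of the action, we may assume that $G_0$ acts effectively and that $\fc=0$.

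The second equality shows that the orbit of $x$ is open. The points with non-open orbits thus form a closed subset $A$ of $Z$. Its complement $O$ is connected, and so is a single orbit. By (i), the linear isotropy group of a point of $O$ is relatively compact, so $O$ carries a $G_0$-invariant Hermitian metric.

By a theorem of Tanno \cite{Ta} (cf.\ \cite{Ka}), a connected $n$-dimensional Hermitian manifold whose group of holomorphic isometries has dimension at least $n^2+2n$ is $\PP^n$, $\CC^n$ or $\BB^n$, with a metric of constant holomorphic sectional curvature. In the first two cases all vector fields from $\fg_0$ are complete in complex time on $O$. By Proposition \ref{psh} this contradicts $\fc=0$. Hence $O$ is biholomorphic to $\BB^n$, and $O=X$ by Lemma \ref{remove}. The proof is complete.

\begin{remark}
For semisimple groups the exceptional set in Theorem \ref{maingeneral}(i) can be taken to be empty, by Theorem \ref{semisimple}. We do not know whether this is so for all groups.
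\end{remark}

\section{Characterization of Bounded Homogeneous Domains}\label{secdomains}

In this section we prove Theorem \ref{maindomains}. The ``if'' part is clear. Indeed, the identity component of the automorphism group of a product of bounded domains is the product of the corresponding groups for the factors, and conjugate domains have isomorphic groups. The last sentence of the theorem holds because every bounded symmetric domain is biholomorphic to its conjugate.

We begin the proof of the converse by recalling the structure of $D$ (see \cite{VGP}, and \cite{KMO} for property (c)). One can realize $D$ as a Siegel domain on which a connected group $T$ of affine transformations acts simply transitively. The Lie algebra $\ft$ of $T$ is split solvable, that is, $\ad\ft$ is triangular in some real basis. It contains the generator $h$ of the dilations of the Siegel domain, and it decomposes into eigenspaces of $\ad h$ as
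\[
\ft=\ft(0)\oplus\ft(1/2)\oplus\ft(1).
\]
Here $V:=\ft(1)$ is the Abelian ideal of real translations, and:

\smallskip
(a) $\ft(0)$ acts faithfully on $V$, and $T$ has an open orbit in $V^*$, namely the dual cone;

(b) $[\xi,\ft(1/2)]\ne0$ for every non-zero $\xi\in\ft(1/2)$;

(c) $V$ is the full eigenspace of $\ad h$ for the eigenvalue $1$ in the Lie algebra $\mathfrak{aut}(D)$ of $\Aut(D)$.

\smallskip
By (a), the center of $\ft$ is trivial.

Suppose that $\Aut(X)^\circ\cong\Aut(D)^\circ$. Then $\Aut(D)^\circ$ acts on $X$ continuously, and hence smoothly. The map $\xi\mapsto\xi_X$ is a bijection from $\mathfrak{aut}(D)$ onto the set of all complete holomorphic vector fields on $X$. We apply the preceding sections to the group $G_0=T$.

\medskip
{\bf Step 1.} \emph{We have $\fc=0$.} Otherwise $\fc$ contains a one-dimensional ideal $\RR v$ of $\ft$, because $\ft$ is split solvable. Write $[\xi,v]=\chi(\xi)v$ for $\xi\in\ft$. The vector $v$ is an eigenvector of $\ad h$. By (a) it does not lie in $\ft(0)$, and by (b) it does not lie in $\ft(1/2)$. So $v\in V$.

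The field $Jv_X$ is complete, and thus equals $v'_X$ for some $v'\in\mathfrak{aut}(D)$. Since the bracket of holomorphic vector fields is complex-bilinear, $[\xi,v']=\chi(\xi)v'$ for all $\xi\in\ft$. Taking $\xi=h$ and using (c), we get $v'\in V$. The vectors $v$ and $v'$ are linearly independent over $\RR$. Hence $\lambda\mapsto\lambda(v')/\lambda(v)$ is a non-constant $T$-invariant rational function on $V^*$. This contradicts (a).

\medskip
{\bf Step 2.} \emph{There is an open orbit with pluripolar complement.} Let $Z$ be as in Proposition \ref{generic}, and let $x\notin Z$. If $\zeta\in\ft$ and $\exp(\RR\zeta)\subset I_x$, then the group $e^{\RR\ad\zeta}$ is bounded. As $\ad\zeta$ has real eigenvalues, this forces $\ad\zeta=0$. Thus
\begin{equation}\label{trivial}
\exp(\RR\zeta)\subset I_x\quad\Longrightarrow\quad\zeta=0.
\end{equation}
In particular, the isotropy subgroup of $x$ is discrete. Since $\dim T=2\dim D\ge2\dim X$, it follows that $\dim X=\dim D$ and that the orbit of $x$ is open. The points with non-open orbits form a closed subset of $Z$. Its complement $O$ is connected, and so is a single orbit.

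\medskip
{\bf Step 3.} \emph{The orbit $O$ is hyperbolic.} Let $\mathcal F$ be the family of functions
\[
u(y)=\int_T\varphi(g)\,e^{-\beta(gy,\xi)}\,dg\qquad(y\in O),
\]
where $\xi\in\ft$, $\varphi\ge0$ is smooth with compact support, and $dg$ is a right Haar measure. These functions are bounded and plurisubharmonic. They are smooth because $T$ is transitive on $O$, and the family $\mathcal F$ is $T$-invariant.

Fix $x\in O\setminus Z$, and suppose that $du(\zeta_X(x))=0$ for some $\zeta\in\ft$ and all $u\in\mathcal F$. By the invariance of $\mathcal F$, every $u\in\mathcal F$ is then constant on $\exp(\RR\zeta)x$. Hence for each $t$ and $\xi$ the two functions
\[
g\mapsto-\beta(g\exp(t\zeta)x,\xi),\qquad g\mapsto-\beta(gx,\xi)
\]
agree almost everywhere on $T$. Each is the pull-back of a plurisubharmonic function by a local diffeomorphism, and so is equal at every point to its essential upper limit. They therefore agree at $g=e$. By \eqref{Nbeta} we get $\exp(\RR\zeta)\subset I_x$, and $\zeta=0$ by \eqref{trivial}.

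Consequently the differentials at $x$ of finitely many $u_j\in\mathcal F$ span the real cotangent space. The function $\sum e^{u_j}$ is then strictly plurisubharmonic near $x$. A rapidly convergent sum of its translates, with positive coefficients, is a bounded smooth strictly plurisubharmonic function on $O$. By a theorem of Sibony \cite{Si}, a manifold carrying such a function is Kobayashi-hyperbolic.

\medskip
{\bf Step 4.} \emph{Identification of $X$.} By a theorem of Nakajima \cite{Na}, a homogeneous hyperbolic manifold is biholomorphic to a homogeneous Siegel domain. Such a domain is convex and contains no complex affine line, so $O=X$ by Lemma \ref{remove}. Thus $X$ is equivalent to a bounded homogeneous domain. It is simply-connected, so $T$ acts on it simply transitively.

It remains to compare $X$ with $D$. Rigidity results of this kind go back to Dotti Miatello \cite{Do}, and the following short argument suffices here. The Bergman metrics of $X$ and $D$ define two left-invariant Einstein metrics on $T$ with the same negative Einstein constant. By the theorems of Heber \cite{He} and Lauret \cite{La}, a simply-connected solvable Lie group has at most one such metric up to isometry. So there is an isometry $D\to X$, and it pulls the complex structure of $X$ back to a parallel complex structure on $D$.

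The de Rham factors of $D$ are the domains $D_j$ (see \cite{Kan}), and none of them is Ricci-flat. A parallel complex structure therefore preserves each factor, and on each factor it agrees with the original structure up to sign. Hence $X$ is biholomorphic to $D_1'\times\dots\times D_k'$, where each $D_j'$ is $D_j$ or its conjugate. This completes the proof of Theorem \ref{maindomains}.

\end{document}
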